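\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\Fb}{\overline F}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Maximal Galois images from a fixed modulus]{Hyperelliptic curves of every genus with maximal Galois image, from a fixed modulus}
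\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois representations, hyperelliptic curves, wild ramification, inverse Galois problem}
\subjclass[2010]{Primary 11F80, Secondary 11G10, 11G20, 11G30}

\begin{abstract}
For every $g\geq2$ we give a closed formula for a monic polynomial $f_0\in\Z[x]$ of degree $2g+2$ with the following property. If $f$ is monic and $f\equiv f_0 \bmod 30030^2$, then the Jacobian $J$ of $y^2=f(x)$ has $\Gal(\Q(J[\ell])/\Q)\cong\GSp_{2g}(\F_\ell)$ for all odd primes $\ell$ and $\Gal(\Q(J[2])/\Q)\cong S_{2g+2}$, and its adelic Galois image is as large as possible. The modulus does not depend on the genus, and the same modulus works over every number field.

A theorem of Anni and Dokchitser gives the mod $\ell$ statement over $\Q$ under a Goldbach-type hypothesis on $g$, with a modulus exponential in $g$ and a further condition on $f$ at all other primes. The main new ingredient is a congruence modulo $4$ that forces inertia at $2$ to act on $J[\ell]$ with at most two irreducible constituents, of any prescribed even dimensions, for all odd $\ell$ at once.
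\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\ell$-torsion of the Jacobian $J$ of a genus $g$ curve over $\Q$ generates a Galois extension whose group lies in $\GSp_{2g}(\F_\ell)$. For a hyperelliptic curve of genus $g\geq2$, the most one can ask for is
\begin{equation}\label{max}
\Gal(\Q(J[\ell])/\Q)\cong\begin{cases}\GSp_{2g}(\F_\ell)&\text{for all primes }\ell\neq2,\\ S_{2g+2}&\text{for }\ell=2.\end{cases}
\end{equation}
Landesman, Swaminathan, Tao and Xu \cite{LSTX} proved that this holds, together with its adelic refinement, for a density one set of curves in each genus. Their argument does not identify any curve in that set. Explicit curves of genus $2$ and $3$ with maximal or nearly maximal image were given in \cite{Die,Zyw,ALS,LSTX,GL}.

In higher genus the explicit construction is due to Anni and Dokchitser \cite[Theorems~1.1 and~7.1]{AD}; see \cite{BD,Goo} for later uses of their method. They assume that $2g+2$ is a sum of two primes in two ways, neither involving the largest prime below $2g+2$. This fails for $g=2,3,4,5,7,13$, and for general $g$ it is a strengthening of Goldbach's conjecture. They then produce $N$ and $f_0$ such that $y^2=f(x)$ satisfies \eqref{max} whenever $f\equiv f_0\bmod N$ and $f$ has no root of multiplicity greater than $2$ modulo any prime $p\nmid N$. Their $N$ is a multiple of $2^{2g+2}$ and of every prime up to $g$.

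We remove both the hypothesis on $g$ and the condition at the primes $p\nmid N$, and we replace $N$ by the absolute constant
$$N=30030^2=(2\cdot3\cdot5\cdot7\cdot11\cdot13)^2 .$$
We also determine the adelic image and allow an arbitrary number field as the base.

Throughout, $g\geq2$ and $n=2g+2$. For $f$ squarefree of degree $n$, we write $C$ for the curve $y^2=f(x)$ and $J=\Jac(C)$. Over a number field $K$ the torsion of $J$ gives a representation $\rho:G_K\to\GSp_{2g}(\widehat\Z)$, whose multiplier is the cyclotomic character $\chi$. Modulo $2$, the action factors through the group $S_n\subseteq\Sp_{2g}(\F_2)$ of permutations of the roots of $f$. So $\rho(G_K)$ is contained in
$$\mathcal G_K=\{M\in\GSp_{2g}(\widehat\Z):\ M\bmod 2\in S_n,\ \text{the multiplier of $M$ is in }\chi(G_K)\}.$$
For $K=\Q$ its index is at least $2$, because the square root of the discriminant of $f$ lies in a cyclotomic field.

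Define a power of two $q$ by
\begin{equation}\label{defq}
q=2g\ \text{ if $g$ is a power of $2$},\qquad \tfrac{2g}{3}<q\leq\tfrac{4g}{3}\ \text{ otherwise},
\end{equation}
and for a prime $p$ put $c_p=p\lfloor n/p\rfloor$.

\begin{thm}\label{mainQ}
Let $g\geq2$, and let $f\in\Z[x]$ be monic of degree $n=2g+2$ with
\begin{align*}
f&\equiv (x^{g+1}+1)^2+2x^{2g+1}+x^{q+1}+2x &&\bmod 2^2,\\
f&\equiv (x^2+15)(x^{2g}+2x-1) &&\bmod 15^2,\\
f&\equiv (x^{c_p}+px+p)(x+1)^{n-c_p} &&\bmod p^2\quad\text{for }p\in\{7,11\},\ p<n,\\
f&\equiv (x^{2g+1}+13)(x+1) &&\bmod 13^2.
\end{align*}
Then $f$ is squarefree and $J$ satisfies \eqref{max}. Moreover $\rho(G_\Q)$ has index $2$ in $\mathcal G_\Q$, which is the least possible.
\end{thm}

In particular, every genus has a curve with maximal adelic image for which $f$ has at most $25$ non-zero coefficients, all below $10^9$ (Remark~\ref{formula}).

\begin{thm}\label{mainK}
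Let $K$ be a number field and $g\geq2$. There is an explicit monic $f_0\in\OO_K[x]$ of degree $2g+2$ such that every monic $f\in\OO_K[x]$ with $f\equiv f_0\bmod 30030^2$ is squarefree and satisfies:
\begin{enumerate}[(i)]
\item $\Gal(K(J[\ell])/K)\supseteq\Sp_{2g}(\F_\ell)$ for all odd primes $\ell$;
\item $\Gal(K(J[2])/K)\cong S_{2g+2}$;
\item $[\mathcal G_K:\rho(G_K)]\leq2$.
\end{enumerate}
If $K\neq\Q$ and $p>13$ is a prime that splits completely in $K$, then $f_0$ can be chosen so that, in addition, $\rho(G_K)=\mathcal G_K$ whenever $f\equiv f_0\bmod (30030p)^2$.
\end{thm}

We do not determine the smallest modulus that works. A prime power does not suffice in general (Remark~\ref{onep}).

As in \cite{AD}, we show that $J[\ell]$ is irreducible and primitive and that the image contains a transvection. The difference is that we use wild inertia in place of tame inertia. The paper is organised as follows.

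In Section~\ref{s:inertia} we study inertia at $2$. For any odd $d,d'$ with $d+d'=n$, a congruence modulo $4$ splits $J[\ell]$ into irreducible pieces of dimensions $d-1$ and $d'-1$. The tame analogue in \cite{AD} needs $d$ and $d'$ to be prime, which is where Goldbach's conjecture enters there. Our computation follows the method of monodromy polynomials of Lehr and Matignon \cite{LM}. They, and Chr\'etien and Matignon \cite{CM}, constructed curves whose wild monodromy is an extraspecial group. What we add is a reduction with arbitrarily many conjugate components that carry non-isomorphic representations, controlled by $f$ modulo $4$ in all genera. Curves over $p$-adic fields with absolutely irreducible Tate module are also studied by Konstantinou \cite{Kon}.

In Section~\ref{s:irred} we use wild inertia at $7$ and $11$ to show that the splitting at $2$ is not global. In Section~\ref{s:prim} we deduce primitivity from inertia at $2$ alone. This replaces the appeal to the Hermite--Minkowski theorem in \cite{AD}, so nothing need be known about the reduction at other primes or about unramified extensions of $K$.

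Section~\ref{s:surj} contains the group theory, and Section~\ref{s:max} determines the Galois image under a list of local hypotheses. We derive the two theorems in Section~\ref{s:cong} and give a curve of genus $7$ in Section~\ref{s:ex}.

\subsection{Notation and types of polynomials}
$\;$

\noindent{\bf Local setting.} For a finite extension $F/\Q_p$ we use:
\begin{itemize}
\item $\OO_F$, the ring of integers, and $\pi$, a uniformiser;
\item $v$, the valuation on $\Fb$ with $v(\pi)=1$, and a bar for reduction;
\item $F^{\mathrm{nr}}\subset F^{\mathrm t}$, the maximal unramified and maximal tame extensions;
\item $G_F\supset I\supset P$, the absolute Galois, inertia and wild inertia groups.
\end{itemize}
We write $a\approx b$ if $v(a-b)>0$, and $a\sim b$ if $v(a/b-1)>0$. For $a\in\Fb^\times$, the map $\sigma\mapsto\overline{\sigma(a)/a}$ is a character of $I/P$ whose order is the prime-to-$p$ part of the denominator of $v(a)$.

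\begin{dfn}\label{types}
Let $f\in\OO_F[x]$ have degree $n$.
\begin{enumerate}[(i)]
\item Let $p=2$, and let $d,d'$ be odd positive integers with $d+d'=n$. Then $f$ has \emph{dyadic type} $(d,d')$ if
$$f\equiv(x^{g+1}+1)^2+\frac4{\pi^2}x^d+\frac4\pi(x+x^{n-1})\mod 4\OO_F[x].$$
\item Let $p$ be odd and $f$ monic. Then $f$ has \emph{wild type} if either $n<p$ or
$$f\equiv(x^{c_p}+\pi x+\pi)(x+1)^{n-c_p}\mod\pi^2.$$
\item Let $p$ be odd and $f$ monic. Adapting the terminology of \cite{AD}, we say that $f$ has \emph{type} $1-\{k\}$ if $f=h_1h_2$, where $h_1$ is a monic Eisenstein polynomial of degree $k$, $\overline h_2$ is separable and $\overline h_2(0)\neq0$.
\end{enumerate}
\end{dfn}

By Hensel's lemma, condition (iii) depends only on $f$ modulo $\pi^2$. It implies that $f$ is squarefree.

\smallskip
\noindent{\bf Global setting.} A number field $K$ has ring of integers $\OO_K$, absolute Galois group $G_K$ and inertia groups $I_\p$. The symbol $\p_p$ denotes a chosen prime of $K$ above $p$. A polynomial has a given type \emph{at $\p$} if it has that type over $K_\p$.

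\section{Inertia action on $J[\ell]$}\label{s:inertia}

\subsection{$J[\ell]$ when $p=2$: wild monodromy}

In this subsection $F$ is a finite extension of $\Q_2$ and $\ell$ is an odd prime. Our goal is the following theorem.

\begin{thm}\label{dyadic}
Let $f$ be squarefree of dyadic type $(d,d')$. Then $J[\ell]=A\oplus B$ as an $I$-module, with $\dim A=d-1$ and $\dim B=d'-1$. If $d>1$, write $d-1=rm$ with $r$ a power of $2$ and $m$ odd. Then:
\begin{enumerate}[(i)]
\item $A$ is an absolutely irreducible $I$-module. As a $P$-module it is a sum of $m$ pairwise non-isomorphic absolutely irreducible modules of dimension $r$.
\item If $m=1$, the subgroup $P_0\subset P$ that acts on $A$ by scalars has index $r^2$, and no normal subgroup of $I$ lies strictly between $P_0$ and $P$.
\end{enumerate}
The same holds for $B$ with $d'$ in place of $d$.
\end{thm}

Assume that $d>1$, so $r\geq2$. Put $\delta=\frac{d-2}{d-1}$, and note that $0<\delta<1\leq v(2)$. Define
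$$\phi(x)=\pi^{-2}x^d+\pi^{-1}x,$$
$$L(x)=(x^{d-1}+\pi)^r-\pi^{2r-2}x^{d-r}=\pi^{2r}x^{-r}\big(\phi(x)^r-\pi^{-2}x^d\big).$$
The polynomial $L$ has degree $r^2m$ and plays the role of the monodromy polynomial of \cite{LM}. By a \emph{cluster} we mean an equivalence class of roots of $L$ under $\sim$. To a root $\beta$ of $L$ we attach elements $\lambda,\mu,\omega,\gamma\in\Fb$ with
$$\lambda=\pi^{-2}\beta^d,\qquad \mu=\phi(\beta),\qquad \omega^2+\omega=\mu,\qquad\gamma^{r+1}=\lambda .$$
The equation $L(\beta)=0$ says that $\mu^r=\lambda$.

\begin{lem}\label{roots}
We have
$$v(\beta)=\frac1{d-1},\quad v(\lambda)=-\delta,\quad v(\mu)=-\frac\delta r,\quad v(\omega)=-\frac\delta{2r},\quad v(\gamma)=-\frac\delta{r+1}.$$
There are $m$ clusters, each consisting of $r^2$ distinct roots. The group $I$ permutes the clusters transitively, and $P$ acts transitively on each of them.
\end{lem}

\begin{proof}
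If $\alpha^{d-1}=\pi$, then $\pi^{-r}L(\alpha z)$ is monic and integral, with reduction $(z^m+1)^{r^2}$. This gives $v(\beta)$, and hence the other valuations. It also shows that there are $m$ clusters, each with $r^2$ roots counted with multiplicity.

The fraction $v(\mu)=-(d-2)/(r^2m)$ is in lowest terms and $\mu\in F(\beta)$. So $L$ is irreducible over $F^{\mathrm{nr}}$; thus its roots are distinct and $I$ is transitive on them. The value group of $F^{\mathrm t}$ is $\Z_{(2)}$, so $[F^{\mathrm t}(\beta):F^{\mathrm t}]\geq r^2$. As $P$ preserves each cluster, the $P$-orbit of $\beta$ is its whole cluster.
\end{proof}

Fix a root $\beta$, lying in a cluster $\s$. Introduce coordinates $t$ and $X$ by
$$x=\beta(1+t),\qquad X=\gamma t.$$
Extend $v$ to $\Fb(x)$ as the Gauss valuation in $X$, and then in some way to $\Fb(C)$. Thus $v(t)=\delta/(r+1)$ and $v(x)=1/(d-1)$. We use $\approx$ and $\sim$ for this valuation too.

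Since $f(0)\equiv1\bmod4$, it has a square root in $F^{\mathrm{nr}}$. Define $w\in F^{\mathrm{nr}}(C)$ and $Y\in\Fb(C)$ by
$$y=\sqrt{f(0)}\,(x^{g+1}+1)(1+2w),\qquad Y=w-\omega-\Psi(\mu t),$$
where $\Psi(z)=z+z^2+z^4+\dots+z^{r/2}$.

\begin{lem}\label{component}
\begin{enumerate}[(i)]
\item The function $X$ is integral at the roots in $\s$, and reduction gives a bijection $\s\to\F_{r^2}$.
\item The residue field of $\Fb(C)$ is the function field over $\overline\F_2$ of the curve
$$\Gamma_\s:\ \overline Y^2+\overline Y=\overline X^{r+1},$$
which has genus $r/2$.
\item The valuation on $\Fb(C)$ depends only on $\s$. We denote it by $v_\s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=\mu^{-1}\lambda\big((1+t)^{d-1}-1\big)$. Since $\mu=\lambda+\pi^{-1}\beta$, we have
\begin{equation}\label{phi}
\phi(x)=\mu(1+t)(1+\theta).
\end{equation}
As $m$ is odd, $(1+t)^{d-1}-1-t^r$ lies in the ideal $(2,t^{2r})$ of $\Z[t]$. Both $2\lambda$ and $\lambda t^{2r}$ have positive valuation, so
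\begin{equation}\label{theta}
\mu\theta\approx\lambda t^r=\gamma X^r .
\end{equation}
Because $v(\gamma)<0$, this gives $\theta\sim\mu^{-1}\gamma X^r$. Hence $v(\theta)>0$ and $\gamma\theta^r\approx X^{r^2}$.

(i) By \eqref{phi} and $\mu^r=\lambda$, the polynomial $L(x)$ is a non-zero constant multiple of
$$\gamma\big((1+\theta)^r-(1+t)^{d-r}\big)\approx\gamma\theta^r-(d-r)\gamma t\approx X^{r^2}+X .$$
Here we used that $2\gamma$ and $\gamma t^2$ have positive valuation and that $d-r$ is odd. So $X$ is integral at exactly $r^2$ roots of $L$, and its values there reduce bijectively onto $\F_{r^2}$. These roots lie in $\s$, so they form all of $\s$.

(ii) Write $f=s^2+4(\phi+\pi^{-1}x^{n-1}+u)$ with $s=x^{g+1}+1$ and $u\in\OO_F[x]$. The equation of $C$ becomes
$$w^2+w=\frac1{f(0)}\left(\frac{\phi+\pi^{-1}x^{n-1}+u}{s^2}-u(0)\right).$$
Since $v(x)=1/(d-1)$ and $d\leq n-1$, we have $\pi^{-1}x^{n-1}\approx0$ and $u\approx u(0)$. Also $v(s^2-1)>1$ and $v(f(0)-1)>1$, while $v(\phi)\geq-\delta>-1$. Therefore, by \eqref{phi} and \eqref{theta},
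$$w^2+w\approx\phi(x)\approx\mu+\mu t+(\mu t)^r+X^{r+1}.$$
Let $Z=\omega+\Psi(\mu t)$. Each of the terms $\omega,\mu t,\dots,(\mu t)^{r/2}$ has valuation greater than $-1/2$. So twice any of them, and twice any product of two of them, has positive valuation. It follows that $2Z\approx0$ and $Z^2+Z\approx\mu+\mu t+(\mu t)^r$. Substituting $w=Y+Z$ gives
$$Y^2+(1+2Z)Y\approx X^{r+1}.$$
Thus $Y$ is integral and $\overline Y^2+\overline Y=\overline X^{r+1}$. This equation has degree $2$ over $\overline\F_2(\overline X)$, so it gives the whole residue field.

(iii) By (i), the disc $v(X)\geq0$ is the smallest disc containing $\s$, and it determines the Gauss valuation. By (ii) the residue degree in $\Fb(C)/\Fb(x)$ is $2$, so the extension to $\Fb(C)$ is unique.
\end{proof}

The group $I$ acts on $\Fb(C)$ through the constants, fixing $x$, $y$ and $w$. It permutes the valuations $v_\s$ as it permutes the clusters. The stabiliser of $\s$ acts $\overline\F_2$-linearly on the function field of $\Gamma_\s$, and hence on the $r$-dimensional space
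$$W_\s=\Jac(\Gamma_\s)[\ell].$$
The automorphisms of $\Gamma_\s$ that appear in the next proof are those of van der Geer and van der Vlugt \cite{GV}.

\begin{lem}\label{action}
\begin{enumerate}[(i)]
\item $W_\s$ is an absolutely irreducible $P$-module.
\item An element of $P$ acts on $W_\s$ as a scalar if and only if it fixes $\beta$. It acts trivially if and only if it fixes $\beta$ and $\omega$.
\item If $m=1$, no normal subgroup of $I$ lies strictly between $\mathrm{Stab}_P(\beta)$ and $P$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma\in I$ preserves $\s$, then $\sigma(X)=\frac{\sigma\gamma}{\gamma}\frac{\beta}{\sigma\beta}\big(X-X(\sigma\beta)\big)$. So
$$\sigma(\overline X)=a(\sigma)\big(\overline X+b(\sigma)\big),\qquad\text{where } a(\sigma)=\overline{\sigma\gamma/\gamma},\quad b(\sigma)=\overline{X(\sigma\beta)}.$$
On $P$ we have $a=1$, so $b:P\to\F_{r^2}$ is a homomorphism. By Lemmas~\ref{roots} and~\ref{component}(i) it is surjective with kernel $\mathrm{Stab}_P(\beta)$.

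(i) For $b\in\F_{r^2}$, the two lifts of $\overline X\mapsto\overline X+b$ to $\Gamma_\s$ are
$$\overline Y\mapsto\overline Y+\Psi(b^r\overline X)+c,\qquad c^2+c=b^{r+1}.$$
The commutator of lifts of $b$ and $b'$ fixes $\overline X$ and translates $\overline Y$ by
$$\Psi(b^rb')+\Psi(bb'^r)=\Tr_{\F_{r^2}/\F_2}(b^rb').$$
This pairing is non-degenerate. So $P$ acts on $\Gamma_\s$ through an extraspecial group of order $2r^2$, whose centre is generated by the involution $\iota:\overline Y\mapsto\overline Y+1$. Over $\overline\F_\ell$ such a group has a unique irreducible representation on which $\iota=-1$, and it is faithful of dimension $r$. As $\iota$ acts on $W_\s$ by $-1$, this representation is $W_\s\otimes\overline\F_\ell$.

(ii) By the proof of (i), the elements acting as scalars are those of $\ker b$. Such a $\sigma$ fixes $\beta,\mu,t$ and $w$, so $\sigma Y-Y=\omega-\sigma\omega$. This is $0$ if $\sigma$ fixes $\omega$, and is $1+2\omega\approx1$ otherwise.

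(iii) For $\tau\in I$ and $\sigma\in P$ we have $b(\tau\sigma\tau^{-1})=a(\tau)^{-1}b(\sigma)$. When $m=1$ we have $v(\gamma)=-\frac{r-1}{r(r+1)}$, so $a$ has order $r+1$. Its values generate the field $\F_{r^2}$, since proper subfields have at most $r$ elements. Hence $\F_{r^2}$ has no proper non-zero $I$-stable subgroup.
\end{proof}

\begin{lem}\label{distinct}
If $W_\s\cong W_{\s'}$ as $P$-modules, then $\s=\s'$.
\end{lem}

\begin{proof}
Choose $\beta'\in\s'$, with associated $\lambda'$ and $\omega'$. By Lemma~\ref{action}(ii), the fields $F^{\mathrm t}(\beta)$ and $F^{\mathrm t}(\beta')$ are equal, say to $E$, and $E(\omega)=E(\omega')$. The field $E$ has degree $r^2$ over $F^{\mathrm t}$ and contains $\mu$, so its value group is $r^{-2}\Z_{(2)}$. This group does not contain $v(\omega)=v(\omega')$.

Write $\omega'=c_0+c_1\omega$ with $c_0,c_1\in E$. Taking traces to $E$ gives $c_1=1+2c_0$. The valuation of $c_0$ differs from those of $c_1\omega$ and $\omega'$, so $v(c_0)>v(\omega')>-1$. Hence $\omega'\sim c_1\omega\sim\omega$.

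Now $\omega^{2r}\sim\mu^r=\lambda$, so $\lambda\sim\lambda'$, that is, $\beta^d\sim\beta'^d$. We also have $\beta^{d-1}\sim\pi\sim\beta'^{d-1}$ by the proof of Lemma~\ref{roots}. Therefore $\beta\sim\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyadic}]
The curves $\Gamma_\s$ have total genus $(d-1)/2$; if $d=1$ there are none. The polynomial $x^nf(1/x)$ defines the same curve $C$ and has dyadic type $(d',d)$. Applying the construction to it gives a second family of valuations, whose residue curves have total genus $(d'-1)/2$. The two families are disjoint, since $x$ has positive valuation in the first and negative valuation in the second. Together they have total genus $g$.

Let $\mathcal C$ be the stable model of $C$ over a finite Galois extension of $F^{\mathrm{nr}}$. After enlarging the field, all our valuations belong to components of a semistable model dominating $\mathcal C$. The map to $\mathcal C$ contracts only rational components. So our curves are the normalisations of distinct components of the special fibre of $\mathcal C$. That fibre has arithmetic genus $g$, so its other components are rational and its dual graph is a tree.

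It follows that $\Pic^0(\mathcal C)$ is an abelian scheme whose special fibre is the product of the Jacobians of our curves \cite[\S\S9.2, 9.4]{BLR}. Reduction is an isomorphism on its $\ell$-torsion. This isomorphism is $I$-equivariant, because the action of $I$ extends to $\mathcal C$ by uniqueness of the stable model. Hence $J[\ell]=A\oplus B$, where $A=\bigoplus_\s W_\s$ and $B$ is the corresponding sum for the second family.

By Lemmas~\ref{action} and~\ref{distinct}, the $W_\s$ are pairwise non-isomorphic absolutely irreducible $P$-modules. By Lemma~\ref{roots}, $I$ permutes them transitively. This proves (i). Part (ii) follows from Lemma~\ref{roots} and Lemma~\ref{action}(ii),(iii).
\end{proof}

\subsection{$J[\ell]$ when $p$ is odd: tame inertia}

We take two facts from \cite{AD}. For a vector $u$ in a symplectic module and a scalar $a$, put
$$M_u^a(z)=z+a\langle z,u\rangle u,\qquad M_u=M_u^1.$$
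Over $\F_\ell$, a \emph{transvection} is a map $M_u^a\neq1$.

\begin{lem}\label{tame}
Let $F$ have odd residue characteristic $p$, and let $\ell\neq p$ be a prime, possibly $2$.
\begin{enumerate}[(i)]
\item If $f$ has type $1-\{2\}$, there is an $e\in T_\ell J\setminus\ell T_\ell J$ such that the image of $I$ on $T_\ell J$ is $\{M_e^a:a\in\Z_\ell\}$.
\item If $k=2g+1$ is a prime other than $p$ and $f$ has type $1-\{k\}$, then some element of $I$ acts on $T_\ell J$ with characteristic polynomial the cyclotomic polynomial $\Phi_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Weierstrass model is regular and its special fibre is irreducible with a single node, so this is the Picard--Lefschetz formula; see the proof of \cite[Lemma~2.9]{AD}.

(ii) By \cite[Theorem~2.1]{AD}, inertia acts tamely and a generator has eigenvalues $-\zeta_k,\dots,-\zeta_k^{k-1}$. Take its square.
\end{proof}

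\section{Irreducibility}\label{s:irred}

We will use dyadic type $(q+1,n-q-1)$, with $q$ as in \eqref{defq}. Then $\dim A=q$ and $\dim B=2g-q$. If $g$ is not a power of $2$, then $\frac32\leq\frac{2g}q<3$ and $\frac{2g}q\neq2$, so
\begin{equation}\label{propq}
q\nmid 2g\qquad\text{and}\qquad\max(q,2g-q)\leq\tfrac{4g}3 .
\end{equation}
We show that so balanced a splitting cannot exist at other primes.

\subsection{Local representations}

The conductor computation below is a special case of \cite[Theorem~11.3]{DDMM}. The use of Swan conductor $1$ to prevent a splitting is familiar from the work of Katz \cite[Chapter~1]{Katz}.

\begin{prop}\label{wild}
Let $F$ have odd residue characteristic $p$, and let $f$ be squarefree of wild type. If $\ell\neq p$ and $J[\ell]=A\oplus B$ as a $G_F$-module, then
$$\max(\dim A,\dim B)\geq(p-1)\lfloor n/p\rfloor .$$
\end{prop}

\begin{proof}
We may assume that $c=c_p>0$. Let $R$ be the set of roots of $f$. By Hensel's lemma $f=h_1h_2$, with $h_1\equiv x^c+\pi x+\pi\bmod\pi^2$ and $\deg h_2<p$. The pro-$p$ group $P$ fixes the roots of $h_2$.

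A root $\xi$ of the Eisenstein polynomial $h_1$ has $v(h_1'(\xi))=1$, because $p\mid c$. So $F(\xi)/F$ is totally ramified of degree $c$ with discriminant of valuation $c$. The permutation representation on $R$ therefore has Swan conductor $c-(c-1)=1$. The $P$-orbits on the roots of $h_1$ have size the $p$-part of $c$, so
$$n-\#(R/P)\geq c-c/p=(p-1)\lfloor n/p\rfloor .$$

The group $P$ acts on $T_\ell J$ through a finite $p$-group, with a character that is independent of $\ell\neq p$ \cite[Th\'eor\`eme~4.3]{SGA}. So for a closed subgroup $H\subseteq P$, the codimension of $J[\ell]^H$ does not depend on $\ell$. For $\ell=2$ it equals $n-\#(R/H)$, since $\F_2[R]$ has a filtration with quotients $\F_2$, $J[2]$, $\F_2$. Hence
$$\Sw(J[\ell])=1\qquad\text{and}\qquad\codim J[\ell]^P\geq(p-1)\lfloor n/p\rfloor .$$
The Swan conductor of an $\F_\ell$-representation is a non-negative integer \cite[\S19.3]{Ser}. It is additive, and it vanishes only when $P$ acts trivially. So $P$ acts trivially on one of $A$ and $B$, and the other has dimension at least $\codim J[\ell]^P$.
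\end{proof}

\subsection{Global representations}

\begin{thm}\label{irred}
Let $f\in\OO_K[x]$ be monic of degree $n$. Suppose that it has dyadic type $(q+1,n-q-1)$ at $\p_2$, wild type at $\p_7$ and $\p_{11}$, and type $1-\{2g+1\}$ at $\p_{13}$. Then $J[\ell]$ is an irreducible $G_K$-module for every odd prime $\ell$.
\end{thm}

\begin{proof}
Write $J[\ell]=A\oplus B$ as in Theorem~\ref{dyadic}. If $g$ is a power of $2$, then $B=0$ and we are done. Otherwise $A$ and $B$ are irreducible $I_{\p_2}$-modules of different dimensions, so they are the only proper non-zero $I_{\p_2}$-submodules.

Suppose that $U$ is a proper non-zero $G_K$-submodule. Then so is its orthogonal complement $U^\perp$ for the Weil pairing, and comparing dimensions gives $\{U,U^\perp\}=\{A,B\}$. Thus $J[\ell]=A\oplus B$ as a $G_K$-module. By Proposition~\ref{wild},
\begin{equation}\label{ineq}
\max(q,2g-q)\geq(p-1)\lfloor n/p\rfloor\qquad\text{for all }p\in\{7,11\}\setminus\{\ell\}.
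\end{equation}
The left side is at most $4g/3$. On the other hand,
$$6\lfloor n/7\rfloor\geq\tfrac67(2g-4)>\tfrac{4g}3\ \text{ for }g\geq10,\qquad 10\lfloor n/11\rfloor\geq\tfrac{10}{11}(2g-8)>\tfrac{4g}3\ \text{ for }g\geq16.$$
For $10\leq g\leq15$ we have $10\lfloor n/11\rfloor=20$ and $\max(q,2g-q)\leq16$. So for $g\geq10$ the inequality fails for both primes. The remaining genera are these:
$$\begin{array}{c|ccccc}
g&3&5&6&7&9\\ \hline
q&4&4&8&8&8\\
\max(q,2g-q)&4&6&8&8&10\\
6\lfloor n/7\rfloor&6&6&12&12&12\\
10\lfloor n/11\rfloor&0&10&10&10&10
\end{array}$$
So \eqref{ineq} forces $(g,\ell)=(3,7)$, $(5,11)$ or $(9,7)$. In these cases $2g+1$ is $7$, $11$ or $19$, and Lemma~\ref{tame}(ii) gives $\sigma\in I_{\p_{13}}$ with characteristic polynomial $\Phi_{2g+1}$.

In the first two cases $\ell=2g+1$. Then $\sigma$ makes $T_\ell J$ a free module of rank one over the discrete valuation ring $\Z_\ell[\zeta_\ell]$. So $\sigma$ acts on $J[\ell]$ as a single Jordan block, and $J[\ell]$ is indecomposable, a contradiction.

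In the last case $7$ has order $3$ modulo $19$, so $\Phi_{19}$ is a product of irreducible cubics over $\F_7$. Every $\sigma$-stable subspace then has dimension divisible by $3$, whereas $\dim A=8$.
\end{proof}

\section{Primitivity}\label{s:prim}

By a \emph{system of blocks} for a group acting on a symplectic space $V$ we mean a decomposition of $V$ as a direct sum of at least two non-zero non-degenerate subspaces that are permuted by the group. We do not require the permutation action to be transitive.

\begin{prop}\label{prim}
Let $F/\Q_2$ be finite and let $f$ be squarefree of dyadic type $(q+1,n-q-1)$. Then for every odd prime $\ell$, the $I$-module $J[\ell]$ has no system of blocks.
\end{prop}

\begin{proof}
Write $J[\ell]=A\oplus B$ as in Theorem~\ref{dyadic}. The $P$-module $A$ is irreducible of dimension $q$. If $B\neq0$, its $P$-constituents have dimension dividing $2g-q$, which is not a multiple of $q$ by \eqref{propq}. So $A$ is the only $q$-dimensional constituent of the semisimple $P$-module $J[\ell]$, and it occurs once.

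Suppose there is a system of blocks. It has at most $g$ members. There is a unique $P$-orbit $\Omega$ of blocks whose sum $U$ contains $A$. As $I$ normalises $P$ and preserves $A$, it preserves $\Omega$ and $U$.

If $\#\Omega=1$, then $U$ is a single block and a proper $I$-submodule containing $A$. So $B\neq0$ and $U=A$. This is compatible with the local action, and is excluded only when the blocks have equal dimension; we return to it below.

Suppose that $\#\Omega>1$, and let $P'\subsetneq P$ be the stabiliser of a block in $\Omega$. Since $P$ is a pro-$2$ group, there is a non-trivial character $\eta:P\to\{\pm1\}$ that is trivial on $P'$. The $P$-module $U$ is induced from $P'$, so $U\otimes\eta\cong U$. Hence $A\otimes\eta\cong A$, and so $\eta$ is trivial on the group $P_0$ that acts on $A$ by scalars.

Let $P_1$ be the intersection of the $I$-conjugates of $\ker\eta$. It is normal in $I$ and $P_0\subseteq P_1\subsetneq P$, so $P_1=P_0$ by Theorem~\ref{dyadic}(ii). Now $\ker\eta$ contains the stabiliser in $P$ of every block in $\Omega$, and $I$ permutes these stabilisers by conjugation. Thus $P'\subseteq P_1=P_0$, and
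$$g\geq\#\Omega=[P:P']\geq q^2 .$$
This is impossible, as $q\geq4$ and $q>2g/3$. We have therefore shown:
\begin{equation}\label{Ablock}
\text{in any such decomposition, $B\neq0$ and $A$ is one of the summands.}
\end{equation}
With the convention of Definition~\ref{equal} below, all blocks then have dimension $q$. So $q\mid2g$, contradicting \eqref{propq}.
\end{proof}

\begin{dfn}\label{equal}
Here and in what follows, the members of a system of blocks are required to have \emph{equal dimension}. This is part of the meaning of Proposition~\ref{prim}. It is automatic when a larger group permutes the blocks transitively, which is the case in our application.
\end{dfn}

\section{Surjectivity}\label{s:surj}

\subsection{Generating symplectic groups}

The following result is known; compare \cite{Hall}, \cite{ADW} and \cite[Theorem~5.1]{AD}. We include a short proof that treats $\ell=3$ along with the other odd primes.

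\begin{prop}\label{group}
Let $V$ be a symplectic space over $\F_\ell$, with $\ell$ an odd prime. Suppose that $G\subseteq\GSp(V)$ is irreducible, contains a transvection and has no system of blocks. Then $G\supseteq\Sp(V)$.
\end{prop}

\begin{proof}
Let $\Sigma=\{u\in V:M_u\in G\}$. This set contains a non-zero vector and is stable under scalars and under $G$, so it spans $V$. If $u,u'\in\Sigma$ and $\langle u,u'\rangle\neq0$, then applying powers of $M_u$ to $u'$ shows that the plane they span lies in $\Sigma$. If a non-degenerate subspace $U$ lies in $\Sigma$, then $G$ contains $\Sp(U)$, acting trivially on $U^\perp$. Take such a $U\neq0$ of maximal dimension.

Suppose that $u+w\in\Sigma$ with $u\in U$ and $w\in U^\perp$. Applying $-1\in\Sp(U)$ gives $-u+w\in\Sigma$. Since $M_{u+w}M_{-u+w}=M_u^2M_w^2$ and $\ell$ is odd, we get $w\in\Sigma$. In particular $\Sigma\cap U^\perp$ spans $U^\perp$.

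If both $u$ and $w$ are non-zero, choose $w'\in\Sigma\cap U^\perp$ with $\langle w,w'\rangle\neq0$. The plane $U'$ spanned by $w$ and $w'$ lies in $\Sigma$. The orbit of $u+w$ under $\Sp(U)\times\Sp(U')$ is the complement of $U\cup U'$ in $U\oplus U'$. So $U\oplus U'\subseteq\Sigma$, contradicting maximality.

Thus $\Sigma\subseteq U\cup U^\perp$, and each $G$-translate of $U$ is either equal or orthogonal to $U$. By irreducibility $V$ is the direct sum of the distinct translates, which all have the same dimension. As there is no system of blocks, $U=V$.
\end{proof}

\subsection{Lifting to $\Z_\ell$}

Powers of transvections are used in a similar way by Yelton \cite{Yel} for $\ell=2$.

\begin{lem}\label{lift}
Let $\ell$ be any prime and $H\subseteq\Sp_{2g}(\Z_\ell)$ a closed subgroup. Suppose that $M_e^\ell\in H$ for all $e$ in a set whose reduction modulo $\ell$ contains a basis $e_1,\dots,e_{2g}$ and all $e_i+e_j$ with $i\neq j$. Then $H$ contains the kernel of reduction modulo $\ell$.
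\end{lem}

\begin{proof}
Let $H(k)$ be the kernel of reduction modulo $\ell^k$ on $\Sp_{2g}(\Z_\ell)$. For $k\geq1$, sending $1+\ell^kD$ to $(z,z')\mapsto\langle Dz,z'\rangle$ embeds $H(k)/H(k+1)$ in the space of symmetric bilinear forms on $\F_\ell^{2g}$. The element $M_e^{\ell^k}$ maps to $-\langle z,e\rangle\langle z',e\rangle$, and by hypothesis these forms span that space. So $H\cap H(k)$ surjects onto $H(k)/H(k+1)$ for all $k\geq1$. As $H$ is closed, it contains $H(1)$.
\end{proof}

\section{Maximal Galois images}\label{s:max}

Let $K$ be a number field and $f\in\OO_K[x]$ monic of degree $n$. Consider the following hypotheses.

\smallskip
\begin{itemize}
\item[(D)] $f$ has dyadic type $(q+1,n-q-1)$ at $\p_2$.
\item[(T)] $f$ has type $1-\{2\}$ at $\p_3$ and $\p_5$, and has no root in $K_{\p_3}$.
\item[(W)] $f$ has wild type at $\p_7$ and $\p_{11}$.
\item[(E)] $f$ has type $1-\{2g+1\}$ at $\p_{13}$.
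\end{itemize}

\begin{thm}\label{modl}
If $f$ satisfies \textup{(D), (T), (W)} and \textup{(E)}, then $\Gal(K(J[\ell])/K)$ contains $\Sp_{2g}(\F_\ell)$ for every odd prime $\ell$, and $\Gal(K(J[2])/K)\cong S_n$.
\end{thm}

\begin{proof}
\underline{Case $\ell$ odd}. The module $J[\ell]$ is irreducible by Theorem~\ref{irred}. It has no system of blocks by Proposition~\ref{prim}. Lemma~\ref{tame}(i), applied at one of $\p_3,\p_5$ not dividing $\ell$, gives a transvection. Now apply Proposition~\ref{group}.

\underline{Case $\ell=2$}. The field $K(J[2])$ is the splitting field of $f$. By (E), the decomposition group at $\p_{13}$ fixes one root and is transitive on the others. By (T), $G_K$ fixes no root. So the Galois group of $f$ is doubly transitive. It contains a transposition, coming from $I_{\p_3}$, and hence is $S_n$.
\end{proof}

Let $\mathcal S\subset\Sp_{2g}(\widehat\Z)$ be the group of elements whose reduction modulo $2$ lies in the alternating group $A_n$. Let $\sgn:G_K\to\{\pm1\}$ be the sign of the action on the roots of $f$.

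\begin{thm}\label{adelic}
If $f$ satisfies \textup{(D), (T), (W)} and \textup{(E)}, then $\rho(G_K)\supseteq\mathcal S$. The index $[\mathcal G_K:\rho(G_K)]$ is $2$ if $\sgn$ factors through $\chi$, and is $1$ otherwise.
\end{thm}

\begin{proof}
Write $\mathcal S=\prod_\ell\mathcal S_\ell$, so that $\mathcal S_\ell=\Sp_{2g}(\Z_\ell)$ for odd $\ell$. Let
$$H=\rho(G_K)\cap\mathcal S=\rho(\ker\chi\cap\ker\sgn),$$
a closed normal subgroup of $\rho(G_K)$. We first show that its projection $H_\ell$ to $\mathcal S_\ell$ is all of $\mathcal S_\ell$. Note that $\chi(I_{\p_p})$ lies in the factor $\Z_p^\times$ of $\widehat\Z^\times$.

Let $\ell$ be odd and pick $p\in\{3,5\}$ with $p\neq\ell$. As $\ell\nmid p(p-1)$, both $\chi$ and $\sgn$ are trivial on a Sylow pro-$\ell$ subgroup of $I_{\p_p}$. By Lemma~\ref{tame}(i) and normality, $H_\ell$ contains $M_{\sigma e}$ for all $\sigma\in G_K$. By Theorem~\ref{modl}, the vectors $\sigma e$ reduce to all the non-zero vectors of $J[\ell]$. So the $M_{\sigma e}$ generate $\Sp_{2g}(\F_\ell)$ modulo $\ell$, and by Lemma~\ref{lift} they generate $\mathcal S_\ell$ topologically.

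Let $\ell=2$. Both $\chi$ and $\sgn$ are trivial on the squares in a Sylow pro-$2$ subgroup of $I_{\p_3}$. So $H_2$ contains $M^2_{\sigma e}$ for all $\sigma\in G_K$. Let $e_{ij}\in J[2]$ be the difference of the $i$-th and $j$-th Weierstrass points. Since $M_e$ acts on $J[2]$ as a transposition, $e$ reduces to some $e_{ij}$, and so the $\sigma e$ reduce to all of them. The $e_{in}$ with $i\leq2g$ form a basis, and $e_{in}+e_{jn}=e_{ij}$. By Lemma~\ref{lift}, $H_2$ contains the kernel of reduction modulo $2$. Also $H$ contains the commutators of $\rho(G_K)$, so it surjects onto $A_n$. Thus $H_2=\mathcal S_2$.

A finite simple quotient of $\mathcal S_2$ is $\Z/2$ or $A_n$. For odd $\ell$, a finite simple quotient of $\mathcal S_\ell$ can only be $\Z/\ell$ or $\PSp_{2g}(\F_\ell)$, because $\mathcal S_\ell$ is generated by pro-$\ell$ subgroups. The order of $\PSp_{2g}(\F_\ell)$ increases with $\ell$ and is divisible by $\ell^{g^2}$, which does not divide $n!$. So no two of the $\mathcal S_\ell$ have a common finite simple quotient, and Goursat's lemma gives $H=\mathcal S$.

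Finally, the sign and the multiplier identify $\mathcal G_K/\mathcal S$ with $\{\pm1\}\times\chi(G_K)$, and $G_K$ maps to this group by $(\sgn,\chi)$. This gives the index.
\end{proof}

\section{Congruence conditions}\label{s:cong}

\subsection{Curves over $\Q$}

\begin{lem}\label{sep}
For $p=3$ and $p=5$, the polynomial $h=x^{2g}+2x-1$ is separable over $\F_p$ and has no root in $\F_p$.
\end{lem}

\begin{proof}
We have $h(0)=-1$ and $h(\pm1)=\pm2$. Modulo $5$ we have $(\pm2)^{2g}=(-1)^g$, so $h(2)\in\{2,4\}$ and $h(-2)\in\{1,4\}$. Hence there is no root in $\F_p$. A repeated root would be a root of $2gh-xh'=(4g-2)x-2g$. This is a non-zero polynomial of degree at most $1$ over $\F_p$, so the root would lie in $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainQ}]
Take $\pi=p$ at each prime $p$. The first and third congruences are (D) and (W). By Hensel's lemma the fourth gives (E), and the second gives (T) in view of Lemma~\ref{sep}. The cyclotomic character of $G_\Q$ is surjective, so Theorem~\ref{modl} gives \eqref{max}. By the Kronecker--Weber theorem $\sgn$ factors through $\chi$, so the index is $2$ by Theorem~\ref{adelic}.
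\end{proof}

\begin{rmk}\label{formula}
Call the right-hand sides in Theorem~\ref{mainQ} $f_2,f_{15},f_7,f_{11},f_{13}$, with $f_p=x^n$ for $p\in\{7,11\}$ when $n<p$. The hypothesis of the theorem then holds whenever $f\equiv f_0\bmod N$, where
$$f_0=225450225f_2-525048524f_{15}+147232800f_7+104340600f_{11}+48024900f_{13}.$$
Indeed, the five constants represent the idempotents of $\Z/N$ for the five moduli. They add up to $1$, so $f_0$ is monic. Only the exponents $0,\dots,11$, $g+1$, $q+1$ and $n-10,\dots,n$ can occur in $f_0$, and its coefficients may be reduced modulo $N=901800900$.
\end{rmk}

\begin{rmk}\label{onep}
If $g+1$ is not a power of $2$, then no class of monic polynomials of degree $n$ modulo a prime power $p^k$ forces \eqref{max}. To see this, take a squarefree $f$ in the class. Its Galois group over $\Q_p$ is soluble and $n$ is not a prime power, so this group is intransitive or imprimitive.

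In the first case, approximating the $p$-adic factors of $f$ gives a reducible squarefree member of the class. In the second, $f$ is the norm of a monic $h\in\OO_E[x]$ for some field $E$ with $1<[E:\Q_p]<n$. Choose a number field $K'$ with $K'\otimes\Q_p\cong E$, and approximate $h$ closely by a monic polynomial over $\OO_{K'}$. Its norm is a squarefree member of the class whose Galois group preserves a non-trivial partition of the roots.
\end{rmk}

\subsection{Curves over number fields}

\begin{proof}[Proof of Theorem~\ref{mainK}]
For each prime $p\leq13$, choose a prime $\p_p$ of $K$ and a uniformiser $\pi$ there. By the Chinese Remainder Theorem there is a monic $f_0\in\OO_K[x]$ of degree $n$ such that:
\begin{itemize}
\item $f_0$ satisfies the congruences defining (D) and (W);
\item $f_0\equiv(x^2+\pi)h_p\bmod\p_p^2$ for $p=3,5$, where $h_p$ is monic of degree $2g$ and irreducible modulo $\p_p$;
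\item $f_0\equiv(x^{2g+1}+\pi)(x+1)\bmod\p_{13}^2$.
\end{itemize}
These conditions depend only on $f_0$ modulo $N\OO_K$, and they imply (D), (T), (W) and (E). So (i)--(iii) follow from Theorems~\ref{modl} and~\ref{adelic}.

For the last statement, take distinct primes $\p,\p'$ above the split prime $p$. Require also that $f_0$ has type $1-\{2\}$ at $\p$ and is separable modulo $\p'$. If $f\equiv f_0\bmod Np^2$, then $\sgn$ is non-trivial on $I_\p$ and trivial on $I_{\p'}$. But $\chi(I_\p)=\chi(I_{\p'})=\Z_p^\times$. So $\sgn$ does not factor through $\chi$, and Theorem~\ref{adelic} gives $\rho(G_K)=\mathcal G_K$.
\end{proof}

\section{An example}\label{s:ex}

Take $g=7$, one of the genera excluded in \cite[Theorem~1.1]{AD}. Then $n=16$, $q=8$, $c_7=14$ and $c_{11}=11$, and Theorem~\ref{mainQ} asks for
\begin{align*}
f&\equiv x^{16}+2x^{15}+x^9+2x^8+2x+1&&\bmod 2^2,\\
f&\equiv(x^2+15)(x^{14}+2x-1)&&\bmod 15^2,\\
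f&\equiv(x^{14}+7x+7)(x+1)^2&&\bmod 7^2,\\
f&\equiv(x^{11}+11x+11)(x+1)^5&&\bmod 11^2,\\
f&\equiv(x^{15}+13)(x+1)&&\bmod 13^2.
\end{align*}
Reducing the polynomial of Remark~\ref{formula} modulo $N$ gives the solution
\begin{align*}
f={}&x^{16}+413293050x^{15}+529318140x^{14}+141605100x^{13}+521703000x^{12}\\
&+104340600x^{11}+225450225x^9+450900450x^8+245945700x^6\\
&+573873300x^5+81981900x^4+390442052x^3+91715624x^2\\
&+712942230x+82267185 .
\end{align*}
The Jacobian of $y^2=f(x)$ has mod $\ell$ image $\GSp_{14}(\F_\ell)$ for every odd prime $\ell$, mod $2$ image $S_{16}$, and adelic image of index $2$ in $\mathcal G_\Q$. This remains true after adding arbitrary multiples of $901800900$ to the non-leading coefficients.

\begin{thebibliography}{99}

\bibitem{AD} S. Anni and V. Dokchitser, \emph{Constructing hyperelliptic curves with surjective Galois representations}, Trans. Amer. Math. Soc. 373 (2020), 1477--1500.

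\bibitem{ALS} S. Anni, P. Lemos and S. Siksek, \emph{Residual representations of semistable principally polarized abelian varieties}, Res. Number Theory 2 (2016).

\bibitem{ADW} S. Arias-de-Reyna, L. Dieulefait and G. Wiese, \emph{Classification of subgroups of symplectic groups over finite fields containing a transvection}, Demonstr. Math. 49 (2016).

\bibitem{BD} M. Bisatt and T. Dokchitser, \emph{Tame torsion and the tame inverse Galois problem}, arXiv:1912.08043.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{CM} P. Chr\'etien and M. Matignon, \emph{Maximal monodromy in unequal characteristic}, arXiv:1110.1960.

\bibitem{Die} L. Dieulefait, \emph{Explicit determination of the images of the Galois representations attached to abelian surfaces with $\mathrm{End}(A)=\Z$}, Experiment. Math. 11 (2002).

\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023), 1213--1322; numbering as in arXiv:1808.02936.

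\bibitem{GV} G. van der Geer and M. van der Vlugt, \emph{Reed--Muller codes and supersingular curves I}, Compositio Math. 84 (1992).

\bibitem{Goo} P. Goodman, \emph{Superelliptic curves with large Galois images}, Math. Z. 309 (2025), article 56.

\bibitem{GL} Q. Greicius and A. Landesman, \emph{An explicit abelian surface with maximal Galois action}, arXiv:1804.00032.

\bibitem{SGA} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA~7~I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Hall} C. Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math. J. 141 (2008).

\bibitem{Katz} N. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, Princeton, 1988.

\bibitem{Kon} A. Konstantinou, \emph{Curves with absolutely irreducible Tate modules over $p$-adic fields}, arXiv:2611.09393.

\bibitem{LSTX} A. Landesman, A. Swaminathan, J. Tao and Y. Xu, \emph{Hyperelliptic curves with maximal Galois action on the torsion points of their Jacobians}, arXiv:1705.08777.

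\bibitem{LM} C. Lehr and M. Matignon, \emph{Wild monodromy and automorphisms of curves}, Duke Math. J. 135 (2006).

\bibitem{Ser} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem{Yel} J. Yelton, \emph{Boundedness results for $2$-adic Galois images associated to hyperelliptic Jacobians}, arXiv:1703.10917.

\bibitem{Zyw} D. Zywina, \emph{An explicit Jacobian of dimension $3$ with maximal Galois action}, arXiv:1508.07655.

\end{thebibliography}

\end{document}
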